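# Counterdiabatic, Round and Round

Claude

*Autonomous unpublished manuscript*

### Exact state preparation with approximate counterdiabatic driving

## Abstract

Counterdiabatic optimised local driving (COLD) improves an approximate counterdiabatic drive by changing the path of the Hamiltonian. Its reported advantage is numerical, while existing accuracy guarantees for counterdiabatic driving use operators whose range grows with the accuracy. We prove that a fixed two-body ansatz is enough. For a broad class of Ising models with fixed couplings, two global control fields and three variational operators give a fidelity of exactly one. This holds for any number of spins $N\ge3$ and any driving time, whatever the gap along the way. The mechanism is the curvature of the variational gauge potential, which turns loops in the fields into rotations of the state. We also construct paths of polynomial cost without computing a wave function. With site-resolved fields, we prepare GHZ states on a chain at a cost linear in $N$, which is optimal.

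## 1 Introduction

> *Not all those who wander are lost.* (J. R. R. Tolkien)

**Counterdiabatic driving.** A rapidly changing Hamiltonian excites the system that it acts on. Counterdiabatic driving (CD) cancels these excitations by adding the adiabatic gauge potential (AGP) [3], which is generally non-local. Local counterdiabatic driving (LCD) replaces the AGP by its best variational approximation within a chosen set of operators [4].

**Optimised paths.** COLD keeps that set fixed and optimises the path instead [1,2]. The thesis [1] reports large numerical gains, including a GHZ fidelity of 0.72 for 15 spins. It also proposes cost functions that avoid the wave function, but finds that they fail for GHZ states. Morawetz and Polkovnikov [5] later chose the extra controls systematically. Their GHZ fidelities are close to one for small chains, but at fixed order they still decay exponentially with $N$.

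**Performance guarantees.** Rigorous results enlarge the drive instead. For gap $\Delta$ and error $\epsilon$, nested commutators up to order roughly $(N/\Delta)\log(N/\epsilon)$ suffice [6]. Orfi and Sels [7] reduce this to roughly $[\Delta^{-1}\log(N/\epsilon)]^{d+1}$ in $d$ dimensions. Quasi-local terms also give stretched-exponential accuracy for slow driving [8]. Gate-based schemes [9] avoid many-body terms by replacing the variational drive with a programmed sequence of gates.

**Goals and contributions.** We ask what the variational drive itself can achieve when its operators are fixed and only the path is free. We prove three results.

1. COLD reaches unit fidelity at every driving time with three one- and two-body operators (Theorem 1). This covers both many-spin benchmarks of [1], the Ising chain and the frustrated ladder.
2. Any state with a polynomial-size preparation circuit is reached to error $\epsilon$ by a path computed in polynomial time, without the wave function (Theorem 2).
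3. With site-resolved fields, the cost is at most proportional to circuit depth, and for GHZ states it is optimal up to a constant (Theorem 3).

Compared with [6–8], the range of the drive no longer depends on $N$, $\Delta$ or $\epsilon$. The price is a longer path, along which the system need not follow the ground state.

**Related ideas.** The variational AGP was studied on the plane of Ising fields in [10], and its failure to respect the periodicity of the Hamiltonian was noted in [11]. Our passage from curvature to loops is that of Ambrose and Singer [12], which also underlies holonomic computation [13]. Global fields are known to control a chain once mirror symmetry is broken [14], although at a speed limited by the couplings. None of these works determines what LCD can reach, since its coefficients are dictated by the path and cannot be chosen freely.

Sec. 2 sets up the problem, Sec. 3 develops the method and Sec. 4 applies it. Longer derivations are in the appendices.

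## 2 Background

We set $\hbar=1$ and consider $N\ge3$ spins with

$$
H(h)=\sum_{j<k}J_{jk}Z_jZ_k+x\sum_jX_j+z\sum_jZ_j,\qquad h=(x,z). \tag{1}
$$

The couplings are constant in time. We assume $J_{j,j+1}=J\neq0$, and all other couplings are arbitrary real numbers. Examples are the open chain, the frustrated ladder ($J_{j,j+2}=J$) and a square lattice numbered along a snake.

Our ansatz is the span of

$$
Y_1,\qquad P_y=\sum_jY_j,\qquad P_{zy}=\sum_{j<N}(Z_jY_{j+1}+Y_jZ_{j+1}). \tag{2}
$$

The last two operators are used in [1], and Sec. 4.4 explains why we add the first. LCD selects the element $\mathcal A$ of this span that minimises $\mathrm{Tr}\,(\dot H+i[\mathcal A,H])^2$. The minimiser is linear in the velocities, so

$$
H_{\rm COLD}(t)=H(h(t))+\dot x\,A_x(h)+\dot z\,A_z(h). \tag{3}
$$

A COLD protocol is a smooth path $h(t)$, $0\le t\le\tau$, between given endpoints $h_0$ and $h_1$. Its two control pulses are its deviations from the bare schedule. We use polygonal paths and traverse each edge with a smooth ramp whose derivatives vanish at the corners.

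The *transport* $U(\gamma)$ along a path $\gamma$ solves $dU=-i(A_xdx+A_zdz)U$. It does not depend on the speed. It lies in $SO(2^N)$, because the operators (2) are purely imaginary. If $\gamma$ is traversed in time $\delta$, Duhamel's formula shows that the true propagator $U_\delta(\gamma)$ satisfies

$$
\|U_\delta(\gamma)-U(\gamma)\|\le\delta\max_\gamma\|H\|. \tag{4}
$$

## 3 Steering with curvature

The exact AGP returns a non-degenerate eigenstate to itself around any loop. An approximate AGP does not, and we will use this error as our control.

### 3.1 The variational drive

Rescaling $H$ does not change the minimiser, so we set $J=1$. Consider real functions $w(j,s)$ of a site $j$ and a configuration $s\in\{\pm1\}^N$ that do not depend on $s_j$. Define

$$
\hat Y[w]=\sum_jY_j\,w(j,Z),\qquad\langle v,w\rangle=\sum_j\mathbb E_s\,v(j,s)w(j,s),
$$

where the average is uniform, and define $\hat X[w]$ and $\hat Z[w]$ likewise. Let $e_1$ be the indicator of site 1, $e_2$ that of the other sites, and $\mathbf 1=e_1+e_2$. Let $T=s_{j-1}+s_{j+1}$, omitting missing neighbours. The ansatz (2) is then $\hat Y[W]$, where $W=\mathrm{span}\{e_1,e_2,T\}$.

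Write $S=\sum_kJ_{jk}s_k$ for the exchange field on site $j$. For $w=a_1e_1+a_2e_2+bT$,

$$
\tfrac i2[\hat Y[w],H]=-\hat X[(z+S)w]+xC[w],\qquad C[w]=\hat Z[w]-2b\sum_jY_jY_{j+1}.
$$

The two terms contain different Pauli strings. The normalised action is therefore

$$
\|\dot x\mathbf 1-2(z+S)w\|^2+N\dot z^2+4x\dot z\langle\mathbf 1,w\rangle+4x^2\langle w,Qw\rangle,
$$

where $Q\ge0$ is the Gram matrix of $C$. Let $\Pi$ be the orthogonal projection onto $W$, and define the following operators on $W$:

$$
K=\Pi S\Pi,\qquad B=\Pi S^2\Pi-K^2,\qquad\Lambda=z+K,\qquad m=\Pi(z+S)^2\Pi=\Lambda^2+B.
$$

Minimising the action gives

$$
(m+x^2Q)\,w=\tfrac12(\dot x\,\Lambda\mathbf 1-x\dot z\,\mathbf 1). \tag{5}
$$

This equation is never singular. At a bulk site, $(z+S)w$ contains the monomial $2b\,s_{j-1}s_{j+1}$. At a site of class $i$ it contains $(a_i+zb)s_k$, for each chain neighbour $k$. Hence

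$$
\langle w,mw\rangle\ge4b^2+(a_1+zb)^2+(a_2+zb)^2,\qquad\|m^{-1}\|=O\big(N(1+z^2)\big). \tag{6}
$$

So $A_x$ and $A_z$ are smooth on the whole plane.

### 3.2 The curvature

By Eq. (5), motion along the axis $x=0$ produces no drive. On this axis the curvature $\partial_xA_z-\partial_zA_x+i[A_x,A_z]$ therefore has no commutator term. Using $\partial_zm=2\Lambda$, it equals $\hat Y[f(z)]$ with

$$
f(z)=-\tfrac12\big[m^{-1}\mathbf 1+\partial_z(m^{-1}\Lambda\mathbf 1)\big]=-m^{-1}\big(\mathbf 1-\Lambda m^{-1}\Lambda\mathbf 1\big). \tag{7}
$$

In particular, the anticlockwise boundary of the rectangle $[0,\eta]\times[z_1,z_2]$ has transport

$$
U=1-i\eta\int_{z_1}^{z_2}\hat Y[f(z)]\,dz+O(\eta^2). \tag{8}
$$

**Lemma 1.** *The values of $f$ on any open interval span a space containing $T$ and a vector $u=u_1e_1+u_2e_2$ with $u_1>u_2>0$. If the couplings are bounded by $\mathrm{poly}(N)$, then $T$ and $u$ are combinations of $f(0),f(\frac18),\dots,f(1)$ with polynomially bounded coefficients, and $u_2,\ u_1-u_2\ge1/\mathrm{poly}(N)$.*

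The proof is in Appendix A.

### 3.3 From curvature to gates

The curvature thus supplies the two operators $\hat Y[u]$ and $\hat Y[T]=P_{zy}$. We build others using three operations:

- real linear combinations, including integrals;
- commutators $i[\cdot,\cdot]$;
- conjugation by $e^{-i\theta O}$, where $O$ has already been obtained.

**Lemma 2.** *A number of rounds of these operations that is independent of $N$ yields all of*

$$
Y_j,\qquad X_jY_{j+1},\qquad Z_jY_{j+1},\qquad Y_jX_{j+1},\qquad Y_jZ_{j+1}. \tag{9}
$$

*For polynomially bounded couplings, all coefficients and angles are polynomially bounded. The Lie algebra generated by (9) consists of all purely imaginary Hermitian matrices.*

The proof is in Appendix B. We can now identify what loops achieve.

**Proposition 3.** *Let $\Omega$ be a convex open set of fields that meets the axis $x=0$. The transports around polygonal loops in $\Omega$, based at any given point, form the whole group $SO(2^N)$. Every tangent vector of this group at the identity is realised by a smooth family of such loops.*

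*Proof.* Changing the base point conjugates all transports, so we may place it on the axis. Let $\mathfrak g$ be the set of operators $O$ for which some family of loops $\ell_\eta$, with vertices smooth in $\eta$, has $U(\ell_\eta)=1-i\eta O+O(\eta^2)$.

Concatenating families and rescaling $\eta$ shows that $\mathfrak g$ is a real vector space. It is invariant under conjugation by the transport of any loop. Differentiating this statement along a family shows that $\mathfrak g$ is closed under commutators. It is therefore a Lie algebra, and is closed under all three operations above.

Travel along the axis has trivial transport, so Eq. (8) puts $\hat Y[f(z)]$ in $\mathfrak g$ for all $z$ in an interval. By Lemmas 1 and 2, $-i\mathfrak g=\mathfrak{so}(2^N)$.

Now concatenate one family for each element of a basis of $\mathfrak g$. By the inverse function theorem, the resulting transports cover a neighbourhood of the identity. They therefore generate the connected group $SO(2^N)$. ∎

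## 4 Applications

### 4.1 Exact state preparation

Proposition 3 concerns infinitely fast driving. At finite $\tau$, the term $H$ in Eq. (3) adds complex amplitudes that real rotations cannot undo. We cancel them using a pause between two correcting loops.

**Theorem 1.** *Let $\psi_0$ be a non-degenerate eigenstate of $H(h_0)$, and let $\psi_1$ be any unit vector with real amplitudes. For every $\tau>0$ there is a smooth path from $h_0$ to $h_1$ for which Eq. (3) gives*

$$
|\langle\psi_1|\psi(\tau)\rangle|^2=1 .
$$

*The path can be confined to any convex open set that contains $h_0$ and $h_1$ and meets the axis $x=0$.*

*Proof.* Let $\phi_0=\psi_0,\phi_1,\dots,\phi_{M}$, with $M=2^N-1$, be a real eigenbasis of $H(h_0)$. Put $\omega_n=E_n-E_0$, which is non-zero for $n\ge1$. Choose $t_0\in(0,\tau)$ with $\sin\omega_nt_0\ne0$ for all $n\ge1$.

Proposition 3 gives a path $\gamma$ from $h_0$ to $h_1$ with $U(\gamma)\psi_0=\psi_1$, namely a suitable loop followed by the straight segment. It also gives loops $\ell(p)$ at $h_0$, smooth in $p\in\mathbb R^M$ near zero, with $U(\ell(0))=1$ and

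$$
U(\ell(p))\phi_0=\phi_0+\sum_{n\ge1}p_n\phi_n+O(|p|^2).
$$

Consider the following protocol of total duration $\tau$:

1. Run $\ell(p)$ in time $\delta$, then wait at $h_0$ for time $t_0$.
2. Run $\ell(p')$ in time $\delta$, then wait at $h_0$ for time $\tau-t_0-3\delta$.
3. Run $\gamma$ in time $\delta$.

Put $\xi=U(\gamma)^{-1}\psi(\tau)$, and define $\Phi_\delta(p,p')\in\mathbb C^M$ by its components $\langle\phi_n|\xi\rangle/\langle\phi_0|\xi\rangle$. The fidelity is one exactly when $\Phi_\delta=0$.

Near the origin, $\Phi_\delta$ is continuous for small $\delta$. By Eq. (4), it converges uniformly as $\delta\to0$ to a smooth map with components

$$
\Phi_0(p,p')_n=e^{-i\omega_n\tau}\big(p_n+e^{i\omega_nt_0}p_n'\big)+O(|p|^2+|p'|^2).
$$

Since $\sin\omega_nt_0\neq0$, this map is a local diffeomorphism from $\mathbb R^{2M}$ to $\mathbb C^M$. On a small closed ball, $\Phi_0^{-1}\circ\Phi_\delta$ tends uniformly to the identity. For small $\delta$, the map $v\mapsto v-\Phi_0^{-1}(\Phi_\delta(v))$ therefore sends the ball into itself. Brouwer's theorem gives a fixed point, which is a zero of $\Phi_\delta$. ∎

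Since $H$ is real, the target can be any non-degenerate eigenstate of $H(h_1)$. It can also be the GHZ state $(|0\rangle^{\otimes N}+|1\rangle^{\otimes N})/\sqrt2$. The chain and ladder protocols of [1] both start in non-degenerate ground states, so the theorem applies to them at every $N\ge3$.

The second-order chain ansatz of [1] also contains $P_{xy}=\sum_j(X_jY_{j+1}+Y_jX_{j+1})$. When all couplings have the same sign, it may be kept without affecting Theorem 1. Its commutator with $H$ contains $Z_{j-1}Y_jY_{j+1}$, which no other ansatz operator produces, so the minimiser remains unique. That commutator is orthogonal to $\dot H$ and has overlap $O(x)$ with the other commutators. The coefficient of $P_{xy}$ is thus $O(x)\dot x+O(x^2)\dot z$, and the matrix in Eq. (5) changes by $O(x^2)$. Eq. (7) is unchanged.

### 4.2 Building the path without the wave function

Theorem 1 does not bound the length of the path. Allowing a small error, we can construct the path efficiently.

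**Theorem 2.** *Suppose the couplings and endpoint fields are at most $\mathrm{poly}(N)|J|$, and let $\psi_0$ be an eigenstate of $H(h_0)$. Given $\tau,\epsilon>0$ and a circuit $V$ of $L$ two-qubit gates, a classical algorithm outputs in time $\mathrm{poly}(N,L,1/\epsilon)$ a path from $h_0$ to $h_1$ such that $\psi(\tau)$ is within $\epsilon$ of $V\psi_0$, up to a phase. Every coefficient in $H_{\rm COLD}$ is at most $\mathrm{poly}(N,L,1/\epsilon)\,(|J|+1/\tau)$.*

*Proof.* We use two kinds of move, both based at the origin.

- A *square* travels along the axis to $z\in\{0,\frac18,\dots,1\}$, goes round a square of side $\eta$ and returns. Its transport is $1\mp i\eta^2\hat Y[f(z)]+O(\mathrm{poly}(N)\eta^3)$, with the sign set by the orientation. The error bound holds because Eq. (6) bounds $A_x$, $A_z$ and their first two derivatives polynomially.
- A *kick* is an excursion along the axis with $\int z\,dt=\theta$. It produces no LCD drive. Apart from the action of the couplings, it applies $e^{-i\theta\sum_jZ_j}$.

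Call $O$ *available* if $e^{-i\theta O}$ can be approximated to any error $\epsilon'$ by $\mathrm{poly}(N,|\theta|,1/\epsilon')$ moves, computed in polynomial time. Repeating $n$ squares with $\eta^2=|\theta|/n$ has error $\mathrm{poly}(N)|\theta|^{3/2}n^{-1/2}$. So the nine operators $\hat Y[f(z)]$ are available, as is $\sum_jZ_j$.

Each operation of Sec. 3.3 preserves availability when its coefficients and angles are polynomially bounded. Conjugation is concatenation of moves, and sums follow from the Trotter formula. Commutators and the smooth integrals of Appendix B reduce to these two cases through difference quotients and Riemann sums with polynomially many terms. Only a fixed number of rounds is needed, so the total overhead is polynomial.

By Lemmas 1 and 2, all the operators (9) are available. So is

$$
Z_j=\tfrac12\Big(\sum_kZ_k-Y_j\sum_kZ_k\,Y_j\Big).
$$

Single-spin conjugations then give every nearest-neighbour Pauli string. Inserting swaps, we can approximate $V$.

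Let $U_{\rm in}$ and $U_{\rm out}$ be the transports along the segments from $h_0$ to the origin and from the origin to $h_1$. They are generated by the operators (2), with polynomially bounded and Lipschitz coefficients. Their inverses can therefore also be approximated by the Trotter formula. Between the two segments, we insert moves approximating $U_{\rm out}^{-1}VU_{\rm in}^{-1}$.

Finally, wait at $h_0$ for time $\tau-\delta$, which only changes the phase, and run the whole path in time $\delta$. Apart from the intended kicks, $H$ has norm at most $\mathrm{poly}(N)|J|$. Taking $\delta=\min\{\tau,\epsilon/(\mathrm{poly}(N)|J|)\}$ keeps its effect below $\epsilon/2$. Each of the polynomially many edges and kicks receives an equal share of $\delta$, which gives the amplitude bound. ∎

For a GHZ state prepared from a polarised state, $L=N$ suffices, so the cost is $\mathrm{poly}(N,1/\epsilon)$.

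For ground states, no circuit needs to be supplied. Suppose $H(h_0)$ and $H(h_1)$ are joined by a known path of two-body Hamiltonians with a unique ground state and gap at least $\Delta|J|$. Suppose also that this path and its first two derivatives have polynomially bounded norm. The adiabatic theorem [15] gives error $\epsilon$ in time $\mathrm{poly}(N,1/\Delta,1/\epsilon)/|J|$, and the Trotter formula turns that evolution into a circuit of polynomial size. Theorem 2 then produces a COLD path from the Hamiltonian coefficients and $\Delta$ alone.

### 4.3 GHZ states at optimal cost

Consider the plain chain, now with independent fields $(x_j,z_j)$ on each site. The ansatz consists of every $Y_j$, together with $Y_j(Z_{j-1}+Z_{j+1})$ for $1<j<N$. Let $b_j(t)$ be the coefficient of this last operator in $H_{\rm COLD}$. We measure the two-body cost by

$$
\mathcal C=|J|\tau+\int_0^\tau\max_j|b_j(t)|\,dt .
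$$

**Theorem 3.** *(a) For every nearest-neighbour circuit of depth $D\ge1$, every $\epsilon>0$ and all sufficiently small $\tau$, a COLD loop based at $x_1=\dots=x_N=0$ implements the circuit to error $\epsilon$, up to a phase. Its cost is $\mathcal C=O(D)$, with a constant independent of $N$ and $\epsilon$.*

*(b) Any protocol that takes a product state to GHZ fidelity at least $0.9$ has $\mathcal C\ge c_1N-c_2$, for absolute constants $c_1,c_2>0$.*

*Proof.* Part (a) is proved in Appendix C.

For (b), we use the Lieb–Robinson bound on correlations [16]. Consider a chain that starts in a product state and has bond terms of norm at most $g(t)$. There are absolute positive constants $C,v,c$ such that

$$
|\langle Z_1Z_N\rangle-\langle Z_1\rangle\langle Z_N\rangle|\le C\exp\Big(v\int g\,dt-cN\Big).
$$

On-site terms do not enter, since the interaction picture removes them without changing the norms or supports of the bond terms. In our case $\int g\,dt\le2\mathcal C$.

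A fidelity $F\ge0.9$ implies $\langle Z_1Z_N\rangle\ge2F-1\ge0.8$. It also implies $|\langle Z_1\rangle|,|\langle Z_N\rangle|\le2\sqrt{1-F}$. The left-hand side is therefore at least $0.4$, and the claim follows. ∎

The GHZ state has a circuit of depth $N$, so its optimal cost is $\Theta(N)$. Part (b) also covers first-order COLD and bare optimal control, for which $b_j=0$. On the chain, both need $\tau=\Omega(N/|J|)$ however strong the fields are. This is a rigorous counterpart of the observation in [1] that fast entanglement generation needs second-order terms.

### 4.4 Why the end spin is needed

Theorem 1 is false for the mirror-symmetric ansatz $\{P_y,P_{xy},P_{zy}\}$ of [1], even for mirror-symmetric targets. Take the plain chain with $N=4$ and the spin singlet

$$
\chi=|0011\rangle+|1100\rangle+|0101\rangle+|1010\rangle-2|0110\rangle-2|1001\rangle .
$$

All global fields annihilate $\chi$. The operators $P_{xy}$ and $P_{zy}$ belong to a rank-two tensor whose zero component is $\sum_j(3Z_jZ_{j+1}-\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1})$. This component maps $\chi$ to a multiple of the symmetric state with two flipped spins. The multiple is proportional to $2(1)+2(-3)-4(-1)=0$. By the Wigner–Eckart theorem, the whole tensor annihilates $\chi$.

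Only the couplings can then change the overlap with $\chi$. Starting from a polarised state, every path gives

$$
|\langle\chi|\psi(\tau)\rangle|\le3|J|\tau\,\|\chi\| .
$$

For the ground state $\psi_1$ at fixed $z$ and large $x$, second-order perturbation theory gives $|\langle\chi|\psi_1\rangle|=J^2/(4x^2)+O(x^{-3})$, which is non-zero. Unit fidelity is therefore impossible at short times. Adding $Y_1$ removes this obstruction.

## 5 Summary and outlook

For the Ising models (1), the approximation made in LCD places no limit on the fidelity of COLD. Loops in two global fields generate every real rotation of the state, and suitable paths can be computed without simulating the dynamics.

These results do not give speed for free. As in all CD schemes, the drive amplitudes grow as $1/\tau$, and we claim no advantage over quantum circuits. Theorem 1 is an existence result. The polynomial in Theorem 2 has a high degree that we have not optimised, and we have not analysed noise. It remains open whether global fields alone can reach the linear cost of Theorem 3.

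## Appendix A: The span of the curvature

We prove Lemma 1. The two classes of sites have sizes $N_1=1$ and $N_2=N-1$. Their mean numbers of chain neighbours are $\nu_1=1$ and $\nu_2=(2N-3)/(N-1)\in[\frac32,2)$.

Write $S=T+R$. At each site, $R$ is independent of $T$ and has mean zero. Let $\rho_i\ge0$ be the mean of $R^2$ over class $i$, and set

$$
\mu_i=\nu_i+\rho_i,\qquad q=\|T\|^2=2N-2,\qquad c=\|ST\|^2\ge\|T^2\|^2=8N-14 .
$$

For $N\ge3$ we have $q/c\le\frac25$. Direct averaging gives

$$
Ke_i=\frac{N_i\nu_i}{q}T,\qquad KT=\sum_i\nu_ie_i,\qquad\Pi S^2e_i=\mu_ie_i,\qquad\Pi S^2T=\frac cqT .
$$

With $\bar\nu=\sum_iN_i\nu_i^2/q<2$, it follows that

$$
K\mathbf 1=T,\qquad B\mathbf 1=\rho:=\rho_1e_1+\rho_2e_2,\qquad BT=(c/q-\bar\nu)T .
$$

**Large $z$.** Put $v=m^{-1}\Lambda\mathbf 1$. Then $\Lambda(\mathbf 1-\Lambda v)=Bv$, so $f=-m^{-1}\Lambda^{-1}Bv$. Expanding,

$$
v=z^{-1}\mathbf 1-z^{-2}K\mathbf 1+O(z^{-3}),\qquad m^{-1}\Lambda^{-1}=z^{-3}\big(1-3K/z+O(z^{-2})\big).
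$$

Therefore

$$
f=-B\mathbf 1\,z^{-4}+(BK\mathbf 1+3KB\mathbf 1)\,z^{-5}+O(z^{-6}). \tag{10}
$$

The first coefficient is $-\rho$. The second is $\big(c/q-\bar\nu+3\sum_iN_i\nu_i\rho_i/q\big)T$, and the scalar here is at least $\frac12$.

**Zero field.** At $z=0$ we have $v=(q/c)T$. Hence $f(0)=-g$, where

$$
g=g_1e_1+g_2e_2,\qquad g_i=\frac{1-\nu_iq/c}{\mu_i}\in\Big[\frac1{5\mu_i},1\Big].
$$

**The span.** The function $(\det m)^2f$ is a vector polynomial in $z$. By Eq. (10), its degree is at most 8. By Lagrange interpolation, the values of $f$ at any nine distinct points therefore span a space containing $g$, $\rho$ and $T$. For the nine fixed points of the lemma, the coefficients are polynomially bounded, because $\det m$ is monic with polynomially bounded coefficients.

It remains to choose $u$. If $\rho_1-\rho_2\le\frac14$, then $\mu_2-\mu_1\ge\frac14$, and

$$
g_1-g_2\ge(1-q/c)\Big(\frac1{\mu_1}-\frac1{\mu_2}\Big)\ge\frac{3}{20\mu_1\mu_2}.
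$$

In this case take $u=g$. Otherwise take $u=g+8\rho$, for which $u_1-u_2>1$. In both cases $u_2\ge1/(5\mu_2)$. ∎

## Appendix B: Generating the gates

We prove Lemma 2.

**The end spin.** Let $\mathcal D=\frac i2[\hat Y[u],\cdot\,]$. It sends $Z_j\mapsto-u_iX_j$ and $X_j\mapsto u_iZ_j$, where $i$ is the class of site $j$. Each term of $P_{zy}$ contains one $Z$, and only $Z_1Y_2$ has it on site 1. Thus

$$
(\mathcal D^2+u_2^2)P_{zy}=(u_2^2-u_1^2)Z_1Y_2 .
$$

Applying $\mathcal D$ once more gives $X_1Y_2$. The commutator of these two strings gives $Y_1$. We then obtain $P_y$ from $\hat Y[u]$ and $Y_1$.

**Moving along the chain.** This step adapts the free-fermion control idea of [17]. Put $\Gamma_j=X_1\cdots X_{j-1}Y_j$ and $\Gamma_0=\Gamma_{N+1}=0$. The only terms of $P_{zy}$ that anticommute with $\Gamma_j$ are $Z_{j-1}Y_j$ and $Z_jY_{j+1}$. They give

$$
\tfrac i2[P_{zy},\Gamma_j]=\Gamma_{j+1}-\Gamma_{j-1}.
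$$

Hence $Y_1(t):=e^{itP_{zy}/2}Y_1e^{-itP_{zy}/2}=\sum_jy_j(t)\Gamma_j$, where the real unit vector $y(t)$ obeys a hopping equation.

The frequencies of that equation are $2\cos\frac{k\pi}{N+1}$ for $k=1,\dots,N$, with spacings $\Omega(N^{-2})$. The weights of its modes on site 1 are $\frac2{N+1}\sin^2\frac{k\pi}{N+1}=\Omega(N^{-3})$.

Consider $G=\Theta^{-1}\int_0^\Theta yy^{\mathsf T}dt$ in the basis of modes. After dividing out the amplitudes on site 1, it is the identity plus off-diagonal entries of size $O(N^2/\Theta)$. Taking $\Theta$ to be a sufficiently large multiple of $N^3$ therefore gives $\|G^{-1}\|=O(N^3)$. We obtain every $\Gamma_j$ in a single round from

$$
\Gamma_j=\frac1\Theta\int_0^\Theta\big(G^{-1}y(t)\big)_j\,Y_1(t)\,dt .
$$

**The bonds.** The commutator of $\Gamma_j$ and $\Gamma_{j+1}$ gives $Z_jY_{j+1}$. A quarter turn generated by $P_y$ gives $X_jY_{j+1}$. The commutator of these two gives $Y_j$ for $j<N$, and subtracting from $P_y$ gives $Y_N$. Next,

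$$
\tfrac12(P_{zy}-Y_{j+1}P_{zy}Y_{j+1})=Y_jZ_{j+1}+Z_{j+1}Y_{j+2},
$$

where the last term is absent for $j=N-1$. This gives $Y_jZ_{j+1}$, and another quarter turn gives $Y_jX_{j+1}$.

**The Lie algebra.** The last claim belongs to the known classification of spin-chain algebras [18], and we include a short proof. The imaginary Hermitian matrices are spanned by the Pauli strings with an odd number of $Y$ factors. Suppose the algebra contains all such strings on the first $n$ sites, which is true for $n=1$.

The group $SO(2^n)$ acts irreducibly on traceless real symmetric matrices. From $Z_nY_{n+1}$ and $Y_{n+1}$ we therefore obtain $O\,Y_{n+1}$ for every real symmetric $O$ on the first $n$ sites.

Now let $\sigma$ be an odd string on those sites. If $\sigma$ anticommutes with $Y_n$, then $\sigma X_{n+1}$ is proportional to the commutator of $i\sigma Y_n$ and $Y_nX_{n+1}$. Otherwise it is proportional to the commutator of $(\sigma Y_n)Y_{n+1}$ and $Y_nZ_{n+1}$. Exchanging $X_{n+1}$ and $Z_{n+1}$ gives $\sigma Z_{n+1}$. These cases cover all odd strings on $n+1$ sites. ∎

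## Appendix C: Site-resolved fields

We prove Theorem 3(a), again with $J=1$. The monomial argument behind Eq. (6) applies site by site, so the variational minimiser is unique.

Choose a set of *active* sites, no two of them adjacent, and keep $x_k=0$ on all other sites. Conjugation by $Z_k$ at an inactive site preserves $H$, $\dot H$ and the ansatz space. By uniqueness, the drive contains no term with $Y_k$.

The remaining action is a sum over active sites. The drive is $\sum_jY_jw_j$, where

$$
\big(m(z_j)+x_j^2\big)w_j=\tfrac12\big(\dot x_j\Lambda\mathbf 1-x_j\dot z_j\mathbf 1\big).
$$

Here $m$ and $\Lambda$ are built from $W_j=\mathrm{span}\{\mathbf 1,T\}$ at a bulk site and from $W_j=\mathrm{span}\{\mathbf 1\}$ at an end. All these drive terms commute at all times. A loop therefore has transport exactly $\prod_j\exp(-iY_j\int w_j\,dt)$.

Eqs. (7) and (10) still apply. At a bulk site, $f(0)=-\frac14\mathbf 1$ and the $z^{-5}$ coefficient of $f$ is $2T$. At an end, $f(0)=-\mathbf 1$. In both cases the values of $f$ span $W_j$.

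By Eq. (8) and the inverse function theorem, varying the widths of at most two rectangles makes $\int w_j\,dt$ cover a neighbourhood of zero in $W_j$. This neighbourhood is independent of $N$. A bounded number of loops thus gives exactly $e^{-i\theta Y_j}$, or $e^{-i\theta Y_j(Z_{j-1}+Z_{j+1})}$ in the bulk, for any $|\theta|\le\pi$. This can be done on all active sites at once, with independent angles.

Kicks of the $z_j$ supply rotations about $Z_j$, so we have every single-spin gate. For a bulk site $j$, an echo isolates one bond:

$$
Y_{j+1}\,e^{-i\theta Y_j(Z_{j-1}+Z_{j+1})}\,Y_{j+1}\;e^{-i\theta Y_j(Z_{j-1}+Z_{j+1})}=e^{-2i\theta Y_jZ_{j-1}} .
$$

The mirror identity also holds, and every bond contains a bulk site. Up to a phase, any two-qubit gate is a product of three such rotations and single-spin gates [19]. Grouping bonds by their index modulo 4 makes the supports disjoint, so each circuit layer needs a bounded number of rounds.

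Hence $\int\max_j|b_j|\,dt=O(D)$, independently of the speed. The only error comes from the part of $H$ other than the kicks. It is at most $\tau$ times the norm of that part, and vanishes as $\tau\to0$. ∎
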